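# Fisher information and moduli of continuity along the JKO scheme: a proof by comparing masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caillet and Santambrogio proved that, on a convex domain, a JKO step for the entropy with a radial convex cost decreases every radial convex Fisher information and preserves moduli of continuity of the log-density. Their proof rests on the five gradients inequality. We give an elementary proof without it. Comparing the masses of four sets shows that a JKO step decreases the mass of a sup-convolution of the density. Both assertions follow from this one inequality.

## 1. The theorem and what is new

Let $\Omega\subset\mathbb R^d$ be a convex body, that is, a compact convex set with nonempty interior. A *density* is a nonzero, nonnegative integrable function, and we write $f[A]=\int_A f$. Until Section 5, the cost $c:\mathbb R^d\to[0,\infty)$ is $C^1$, strictly convex and radial, with $c(0)=0$. Let $W_c(\rho,g)$ be the minimum of $\int c(y-x)\,d\gamma(x,y)$ over couplings $\gamma$ of $\rho$ and $g$. The JKO step is
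$$
\Pi g=\operatorname*{argmin}_{\rho[\Omega]=g[\Omega]}\ \big\{W_c(\rho,g)+\mathcal E(\rho)\big\},\qquad \mathcal E(\rho)=\int_\Omega\rho\log\rho .
$$

Let $H:\mathbb R^d\to[0,\infty]$ be convex, radial and lower semicontinuous, with $H(0)=0$. This normalization is harmless because $\Pi$ preserves mass. The generalized Fisher information of a density $f\in W^{1,1}$ is
$$
I_H(f)=\int_{\{f>0\}} H(\nabla f/f)\,f .
$$
Integration by parts and $H=H^{**}$ give its usual dual form, which defines it for every density:
$$
I_H(f)=\sup\Big\{\int_\Omega \big(-\operatorname{div}\xi-H^*(\xi)\big)f\ :\ \xi\in C_c^1(\operatorname{int}\Omega;\mathbb R^d),\ H^*(\xi)\text{ bounded}\Big\}. \tag{1}
$$
Thus $I_H$ is convex and weakly lower semicontinuous in $L^1$. For $H=|\cdot|$ it is the total variation.

A *modulus of continuity* is a nondecreasing function $\mu:[0,\infty)\to[0,\infty)$ with $\mu(0+)=0$.

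**Theorem 1** (Caillet–Santambrogio [6]). *For every density $g$:*

1. *$I_H(\Pi g)\le I_H(g)$.*
2. *Every modulus of continuity of $\log g$ is a modulus of continuity of $\log\Pi g$.*

Iterating gives Theorems 3.2 and 3.5 of [6]. Some statements there print $\rho$ for $\log\rho$ in the second conclusion. Their proofs concern $\log\rho$, and by homogeneity only that version can hold. Section 5 recovers the other conclusions of [6], on Sobolev bounds, relativistic costs, the limit PDE and nonradial costs.

**Previous proofs.** For the quadratic cost, part 1 is due to Di Marino and Santambrogio [10]. They use the five gradients inequality of De Philippis, Mészáros, Santambrogio and Velichkov [8], whose original proof uses Caffarelli's regularity theory.

For general costs, [6] relies on Caillet's extension of that inequality [4]. Its proof uses smoothing of the cost, Alexandrov's theorem, the BV chain rule with its Cantor and jump parts, boundary traces, and stability of optimal maps. Part 2 is then deduced in [6], for concave moduli, from part 1, the $L^1$ contraction principle of Jacobs, Kim and Tong [11], and an abstract lemma on monotone operators.

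The recent paper [5] follows the same approach to the Fisher information. Di Marino, Murro and Radici [9] have a short proof of a five gradients inequality by difference quotients. That argument treats spaces without boundary and those $H$ that are mixtures of convex functions of one linear form, so it does not give Theorem 1.

**What is new.** Let $\omega:\mathbb R^d\to[0,\infty]$ be a lower semicontinuous, nondecreasing function of $|z|$ with $\omega(0)=0$. For a positive continuous $f$ on $\Omega$, put
$$
S_\omega f(x)=\max_{y\in\Omega} f(y)\,e^{-\omega(y-x)} .
$$
This function is upper semicontinuous, and $f\le S_\omega f\le\max f$.

**Theorem 2.** *If $g$ is positive and continuous, then*
$$
\int_\Omega S_\omega(\Pi g)\le\int_\Omega S_\omega g .
$$

To my knowledge, this inequality and the resulting proof of Theorem 1 are new. Part 2 of Theorem 1 is the case $S_\omega g=g$, and part 1 is the infinitesimal version.

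Sections 2–4 contain the whole proof, including the optimality conditions and the $L^1$ contraction. They use no second derivatives, boundary integrals or smoothing of the cost, and they quote no theorem of optimal transport. The deepest tool is Rademacher's theorem. There are also two small gains: the modulus need not be concave, and monotonicity in continuous time needs no uniqueness theorem for the PDE.

**Borrowed ideas.** The dual problem and the comparison of two JKO steps through their potentials appear in [11]; see also [12]. Lemma 4 is a shifted comparison of this kind. Combining order with conservation of mass goes back to Crandall and Tartar [7]. Doubling variables is the classical route to moduli of continuity; see for example [2]. Differentiating a Hopf–Lax formula to obtain a Fisher information is familiar from [3].

## 2. Comparing two JKO steps

The first lemma is the standard optimality condition, with the new density confined to a set $K$. We include a proof for completeness.

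**Lemma 3.** *Let $g$ be a density on $\Omega$ and let $K\subset\Omega$ be a convex body. There are Lipschitz functions $u$ on $K$ and $v$ on $\Omega$ with*
$$
u(x)=\max_{y\in\Omega}\,[v(y)-c(y-x)],\qquad v(y)=\min_{x\in K}\,[u(x)+c(y-x)], \tag{2}
$$
*such that for a.e. $y$ the minimum is attained at a unique point $Ty$, and $T_\#g=e^u$. If $K=\Omega$, then $e^u=\Pi g$.*

*Proof.* For $u\in C(K)$ put
$$
Qu(y)=\min_{x\in K}\,[u(x)+c(y-x)],\qquad J(u)=\int_\Omega g\,Qu-\int_K e^u .
$$
The function $\tilde u(x)=\max_{y\in\Omega}[Qu(y)-c(y-x)]$ satisfies $\tilde u\le u$ and $Q\tilde u=Qu$, so $J(\tilde u)\ge J(u)$. All the functions $\tilde u$ have a common Lipschitz constant, and hence $J(\tilde u)\to-\infty$ as $\max\tilde u\to\pm\infty$. By Arzelà–Ascoli, $J$ has a maximizer $u=\tilde u$. With $v=Qu$, this gives (2).

At an interior point $y$ where $v$ is differentiable, any minimizer $x$ in (2) satisfies $\nabla c(y-x)=\nabla v(y)$. It is therefore unique, by strict convexity. For $\phi\in C(K)$, the derivative of $Q(u+s\phi)(y)$ at $s=0$ is then $\phi(Ty)$, and the difference quotients are bounded by $\|\phi\|_\infty$. Differentiating $J$ gives $\int g\,\phi\circ T=\int\phi\, e^u$, that is, $T_\#g=e^u$.

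Finally, if $\sigma$ is a density on $K$ with the mass of $g$, then (2) and Jensen's inequality give
$$
W_c(\sigma,g)+\mathcal E(\sigma)\ \ge\ \int gv+\int\sigma\log(\sigma e^{-u})\ \ge\ \int gv .
$$
Equality holds throughout exactly when $\sigma=e^u$. ∎

Apply Lemma 3 to $(g,\Omega)$, obtaining $u,v,T$ and $\rho=e^u=\Pi g$. Apply it also to a second pair $(\bar g,K)$, obtaining $\bar u,\bar T$ and $\bar\rho=e^{\bar u}$. For a shift $z\in\mathbb R^d$, define
$$
F_z(x,y)=v(y)-\bar u(x)-c(y-x-z),\qquad (x,y)\in K\times\Omega .
$$
By (2),
$$
\max_{y\in\Omega}F_z(x,y)=u(x+z)-\bar u(x)\qquad\text{whenever }x+z\in\Omega . \tag{3}
$$

**Lemma 4.** *Let $a\in\mathbb R$, and let $X\subset K$ and $Y\subset\Omega$ be the two projections of the relatively open set $\{F_z>a\}$. If $X+z\subset\Omega$ and $Y-z\subset\Omega$, then*
$$
\rho[X+z]\le g[Y],\qquad \bar g[Y-z]\le\bar\rho[X].
$$

*Proof.* If $Ty=x+z$ with $x\in X$, then $y$ maximizes $F_z(x,\cdot)$ by (2), so $y\in Y$. If $x=\bar T(y-z)$ with $y\in Y$, then $x$ maximizes $F_z(\cdot,y)$, so $x\in X$. Thus, up to null sets, $T^{-1}(X+z)\subset Y$ and $Y-z\subset\bar T^{-1}(X)$. Now use $T_\#g=\rho$ and $\bar T_\#\bar g=\bar\rho$. ∎

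For $K=\Omega$, $z=0$ and $a=0$, formula (3) gives $X=\{\rho>\bar\rho\}$. Hence
$$
\int(\rho-\bar\rho)_+=\rho[X]-\bar\rho[X]\le g[Y]-\bar g[Y]\le\int(g-\bar g)_+ .
$$
Exchanging $g$ and $\bar g$ and adding, we recover the contraction principle of [11]:
$$
\|\Pi g-\Pi\bar g\|_{L^1}\le\|g-\bar g\|_{L^1}. \tag{4}
$$

## 3. Proof of Theorem 2

**Step 1: optimal shifts lie on a segment.** Adding $\varepsilon|z|$ to $\omega$ multiplies $S_\omega f$ by a factor between $e^{-\varepsilon\operatorname{diam}\Omega}$ and $1$. It therefore suffices to prove the theorem after this addition, with $\varepsilon>0$. Then, for every $q\in\mathbb R^d$,
$$
\text{each minimizer of } z\mapsto c(q-z)+\omega(z)\text{ has the form } z=\theta q\text{ with }0\le\theta<1. \tag{5}
$$
Indeed, if $z$ is not on the segment $[0,q]$, projecting it onto the segment strictly decreases both $|z|$ and $|q-z|$. If $z=q\ne0$, replacing it by $(1-s)q$ decreases $\omega$ by at least $\varepsilon s|q|$ and increases the other term by only $c(sq)=o(s)$.

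**Step 2: the comparison.** Fix a convex body $K\subset\operatorname{int}\Omega$, and use the notation of Section 2 with $\bar g=S_\omega g$. Let
$$
M=\max\{F_z(x,y)-\omega(z):\ x\in K,\ y\in\Omega,\ z\in\mathbb R^d\}.
$$
The maximum is attained, because the function is upper semicontinuous and $c$ is coercive.

We claim that $M\le0$. Suppose that $M>0$, and fix a shift $z$ at which $M$ is attained. For $0<m<M$, let $X$ and $Y$ be the projections of $\{F_z>m+\omega(z)\}$.

If $m$ is close to $M$, then $X+z$ and $Y-z$ lie in $\Omega$. This is clear for $z=0$. For $z\neq0$, property (5) shows that every maximizer $(x,y)$ of $F_z$ satisfies $z=\theta(y-x)$ with $0<\theta<1$. Since $x$ is an interior point of the convex set $\Omega$, so are
$$
x+z=(1-\theta)x+\theta y\qquad\text{and}\qquad y-z=\theta x+(1-\theta)y .
$$
By compactness, $x+z$ and $y-z$ remain interior whenever $F_z(x,y)$ is close enough to its maximum.

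For such an $m$,
$$
g[Y]\ \ge\ \rho[X+z]\ \ge\ e^{m+\omega(z)}\,\bar\rho[X]\ \ge\ e^{m+\omega(z)}\,\bar g[Y-z]\ \ge\ e^{m}\,g[Y].
$$
The first and third inequalities are Lemma 4. The second follows from (3). The fourth holds because $\bar g(y-z)\ge g(y)e^{-\omega(z)}$, by the definition of $S_\omega$. But $Y$ is nonempty and relatively open, so $g[Y]>0$. This contradicts $m>0$ and proves the claim.

**Step 3: conclusion.** By (3), the bound $M\le0$ gives $u(x+z)-\omega(z)\le\bar u(x)$ whenever $x\in K$ and $x+z\in\Omega$. In other words, $S_\omega\rho\le\bar\rho$ on $K$. Therefore
$$
\int_K S_\omega\rho\ \le\ \bar\rho[K]\ =\ \int_\Omega S_\omega g .
$$
Let $K$ increase to $\operatorname{int}\Omega$. ∎

## 4. Proof of Theorem 1

**Moduli of continuity.** Suppose that $\log g$ has modulus $\mu$, and put
$$
\omega(z)=\max\{\log g(y)-\log g(x):\ x,y\in\Omega,\ |y-x|\le|z|\}\ \le\ \mu(|z|).
$$
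Since $\Omega$ is convex, $\omega$ is subadditive, hence continuous. By construction $S_\omega g=g$. For $\rho=\Pi g$, Theorem 2 gives $\int S_\omega\rho\le\int g=\int\rho$. Since $S_\omega\rho\ge\rho$, the two functions agree a.e. Thus
$$
\log\rho(y)-\log\rho(x)\le\omega(y-x)
$$
for a.e. $x$ and all $y$, and then for all $x$ by continuity. This proves part 2.

**Fisher information when $\log g$ is Lipschitz.** First let $H$ be finite. For $\tau>0$, write $S_\tau$ for $S_\omega$ with $\omega(z)=\tau H^*(z/\tau)$. If $\phi$ is $L$-Lipschitz on $\Omega$, then
$$
\frac{\log S_\tau e^\phi(x)-\phi(x)}{\tau}=\max_{w:\ x+\tau w\in\Omega}\Big[\frac{\phi(x+\tau w)-\phi(x)}{\tau}-H^*(w)\Big].
$$
Only those $w$ with $H^*(w)\le L|w|$ matter, and they form a bounded set because $H$ is finite. So the right side is uniformly bounded. As $\tau\to0$, it tends to $H(\nabla\phi(x))$ at every interior point where $\phi$ is differentiable. By dominated convergence,
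$$
\int_\Omega S_\tau e^\phi=\int_\Omega e^\phi+\tau\,I_H(e^\phi)+o(\tau).
$$
This applies to $g$ and, by Lemma 3, to $\Pi g$. They have the same mass, so Theorem 2 gives $I_H(\Pi g)\le I_H(g)$.

A general $H$ is the increasing limit of the finite radial convex functions $\inf_q\,[H(q)+n|\cdot-q|]$. The inequality follows for it by monotone convergence.

**Fisher information for arbitrary $g$.** Take a probability density $\eta\in C_c^\infty(\operatorname{int}\Omega)$. For $0<\delta<1$, put
$$
A_wx=(1-\delta)x+\delta w,\qquad g_\delta(x)=\delta+\int_\Omega g(A_wx)\,\eta(w)\,dw .
$$
Then $g_\delta$ is smooth and positive on $\Omega$, and $g_\delta\to g$ in $L^1$.

If $\xi$ is a test field in (1), so is $(1-\delta)\,\xi\circ A_w^{-1}$, and $H^*((1-\delta)\xi)\le H^*(\xi)$. Changing variables gives $I_H(g\circ A_w)\le(1-\delta)^{-d}I_H(g)$. By (1), this bound survives averaging in $w$ and adding the constant $\delta$. Finally, $\Pi g_\delta\to\Pi g$ in $L^1$ by (4), so
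$$
I_H(\Pi g)\le\liminf_{\delta\to0}I_H(\Pi g_\delta)\le\liminf_{\delta\to0}I_H(g_\delta)\le I_H(g).
$$
This completes the proof of Theorem 1. ∎

## 5. The remaining conclusions of [6]

In Sections 5.1–5.3 the initial densities have finite entropy, as in [6, Definition 3.1].

### 5.1 Relativistic and other nonsmooth costs

*Theorem 1 and (4) hold for every convex, radial, lower semicontinuous cost $c:\mathbb R^d\to[0,\infty]$ with $c(0)=0$.*

This includes the relativistic costs, such as $1-\sqrt{1-|z|^2}$ extended by $+\infty$ outside the unit ball.

*Proof.* As in [6, 13], we use the Moreau envelopes $\hat c_n(z)=\inf_w[c(w)+n|z-w|^2]$, which increase to $c$. The costs $c_n=\hat c_n+|\cdot|^2/n$ satisfy the assumptions of Section 1. Let $\rho_n$ be the JKO step from $g$ for $c_n$, and let $\gamma_n$ be its optimal coupling.

Since $\mathcal E(\rho_n)\le\mathcal E(g)$, along a subsequence $\rho_n\rightharpoonup\rho$ in $L^1$ and $\gamma_n\rightharpoonup\gamma$. For each $j$ and each competitor $\sigma$,
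$$
\int\hat c_j(y-x)\,d\gamma+\mathcal E(\rho)\le\liminf_n\big[W_{c_n}(\rho_n,g)+\mathcal E(\rho_n)\big]\le W_c(\sigma,g)+\mathcal E(\sigma).
$$
Letting $j\to\infty$ shows that $\rho$ is a minimizer for $c$. The minimizer is unique by strict convexity of $\mathcal E$, so $\rho_n\rightharpoonup\Pi g$.

Part 1 and (4) pass to the limit by lower semicontinuity. Part 2 passes to the limit because the densities of a given mass whose logarithms have modulus $\mu$ form a compact subset of $C(\Omega)$. ∎

### 5.2 Uniform estimates on the scheme

Let $\Pi_h$ be the step for the cost $c_h=h\,c(\cdot/h)$, and let $\rho_k^h=\Pi_h^k\rho_0$. By induction, $I_H(\rho_k^h)\le I_H(\rho_0)$. Likewise $\log\rho_k^h$ inherits every modulus of continuity of $\log\rho_0$, in particular its Lipschitz constant. The choices $H=|\cdot|$ and $H=|\cdot|^p$ with $p>1$ give
$$
\|\rho_k^h\|_{BV}\le\|\rho_0\|_{BV},\qquad \|(\rho_k^h)^{1/p}\|_{W^{1,p}}\le\|\rho_0^{1/p}\|_{W^{1,p}} .
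$$

If $\rho_0\in W^{1,1}$, de la Vallée Poussin's lemma provides a superlinear $H$ with $I_H(\rho_0)<\infty$. Then $H^*$ is finite. For every $R>0$ and every open $U\subset\operatorname{int}\Omega$, formula (1) gives
$$
R\,|D\rho_k^h|(U)\le I_H(\rho_0)+H^*(Re_1)\,\rho_k^h[U].
$$
The $\rho_k^h$ have bounded entropy and so are equi-integrable. Taking $R$ large shows that their gradients are absolutely continuous and equi-integrable too. By the Dunford–Pettis theorem, all the $\rho_k^h$ lie in a weakly compact subset of $W^{1,1}$.

### 5.3 Continuous time

Put $\rho^h(t)=\rho^h_{\lceil t/h\rceil}$. Call $\rho$ a *JKO limit* if, along some sequence $h\to0$, we have $\rho^h(t)\rightharpoonup\rho(t)$ in $L^1$ for every $t\ge0$.

**Corollary 5.** *For every JKO limit and all $0\le s\le t$, we have $I_H(\rho(t))\le I_H(\rho(s))$, and $\log\rho(t)$ inherits every modulus of continuity of $\log\rho(s)$.*

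*Proof.* By (4), for any $\varepsilon>0$ the iterates of $\rho_0$ are within $\varepsilon$ in $L^1$ of the iterates of a smooth positive density. The latter are bounded in $BV$. Hence $\{\rho^h_k\}_{h,k}$ is relatively compact in $L^1$, and $\rho^h(t)\to\rho(t)$ strongly for every $t$.

With $k=\lceil t/h\rceil-\lceil s/h\rceil$, inequality (4) gives
$$
\|\Pi_h^k\rho(s)-\rho^h(t)\|_{L^1}\le\|\rho(s)-\rho^h(s)\|_{L^1}\to0 .
$$
Thus $\Pi_h^k\rho(s)\to\rho(t)$. Apply Section 5.2 with initial density $\rho(s)$ and pass to the limit. ∎

As in [6], we quote the identification of the limit with a solution of
$$
\partial_t\rho=\operatorname{div}\big(\rho\,\nabla c^*(\nabla\log\rho)\big). \tag{6}
$$
For $\log\rho_0\in L^\infty$, a subsequence of $\rho^h$ converges in $L^1_{\rm loc}([0,\infty)\times\Omega)$ to a weak solution of (6). This is due to Agueh [1] for strictly convex costs with $\alpha|z|^p\le c(z)\le\beta(1+|z|^p)$, where $p>1$ and $\alpha,\beta>0$; in that case the solution is unique. It is due to McCann and Puel [13, Theorem 1.8] for relativistic costs. We use these results only under their own standing assumptions (for instance, [1] takes $\partial\Omega$ smooth). Corollary 5 does not depend on them.

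These solutions are JKO limits. Indeed, superlinearity of $c$ gives $|z|\le\varepsilon c_h(z)+C_\varepsilon h$. Comparing each step with staying still gives $\sum_kW_{c_h}(\rho^h_{k+1},\rho^h_k)\le C$. So for every 1-Lipschitz $\phi$,
$$
\Big|\int\phi\,\big(\rho^h(t)-\rho^h(s)\big)\Big|\le\varepsilon C+C_\varepsilon(|t-s|+h).
$$
Convergence at almost every time therefore extends to weak convergence at every time, to the weakly continuous representative of the solution.

Corollary 5 thus gives the estimates in Theorems 3.7, 3.8 and 3.12 of [6]. It also shows that $I_H$ is nonincreasing in time for the relativistic solutions.

### 5.4 Nonradial costs

Remark 2.6 of [6] states that, in part 1, radial symmetry can be replaced by the alignment of $\nabla H$ with $\nabla c^*$. Precisely, let $c$ be $C^1$ and strictly convex and let $H$ be finite and convex, both nonnegative and vanishing at $0$. Assume that
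$$
\partial H(\nabla c(q))\subset[0,\infty)\,q\qquad\text{for all }q\ne0 .
$$
Then $I_H(\Pi g)\le I_H(g)$ for every density $g$.

To see this, note that our proof of part 1 used symmetry only to obtain (5). The function $H_\varepsilon=(H-\varepsilon)_+$ satisfies the same inclusion. It does so also for $q=0$, because it vanishes near the origin.

Take $\omega=\tau H_\varepsilon^*(\cdot/\tau)$. A minimizer of $c(q-z)+\omega(z)$ satisfies $z\in\tau\,\partial H_\varepsilon(\nabla c(q-z))$. Hence $z=\lambda(q-z)$ for some $\lambda\ge0$, which is (5) with $\theta=\lambda/(1+\lambda)$. The rest of the proof applies unchanged to $H_\varepsilon$, and we let $\varepsilon\to0$.
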